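\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\statement}[2]{\vskip .1in\noindent{\bf #1.} {\sl #2}\vskip .1in\noindent}
\newcommand{\defn}{\vskip .1in\noindent{\bf Definition.} }
\newcommand{\qed}{\hfill$\square$}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{A Short Proof of the Bumpy Metric Theorem for Closed Parametrized Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moore's bumpy metric theorem concerns a generic Riemannian metric on a compact manifold of dimension $n\geq 4$. It states that every prime closed parametrized minimal surface is an immersion with transversal crossings, whose only Jacobi fields come from conformal automorphisms of the domain. We give a short proof in which all three conclusions are read off from one linear statement. Branch points are excluded because the one-jet of a tangential vector field has six components, while $2n>6$.
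\end{abstract}

\section{Introduction}

A Morse theory on a space of maps needs critical points that are as nondegenerate as the symmetries of the problem permit. For closed geodesics this is provided by the bumpy metric theorem of Abraham \cite{Ab} and Anosov \cite{An}. The corresponding theorem for closed parametrized minimal surfaces is due to Moore \cite{M1}. It has to deal with a phenomenon that geodesics do not exhibit, namely branch points. Our aim is to give a short proof of Moore's theorem.

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, and let $\Sigma$ be a closed connected oriented surface. We represent the points $\omega$ of the Teichm\"uller space $\mathcal T$ by a smooth family of metrics $\eta_\omega$ on $\Sigma$, and consider the {\em energy}
$$E:\Map(\Sigma,M)\times\mathcal T\longrightarrow\mathbb R,\qquad E(f,\omega)=\frac12\int_\Sigma|df|^2\,dA,$$
computed with $\eta_\omega$ and $g$. Its nonconstant critical points are the {\em parametrized minimal surfaces}, that is, the nonconstant maps which are harmonic and weakly conformal \cite{SU}. Such a map is an immersion except at the zeros of $df$, which are its {\em branch points}.

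The energy is invariant under the identity component $G$ of the conformal group of $(\Sigma,\eta_\omega)$. This group is $PSL(2,\mathbb C)$ for the sphere and $S^1\times S^1$ for the torus, and it is trivial in higher genus.

\defn A {\em Jacobi field} at a critical point is an element of the null space of the Hessian $d^2E$. A finite-dimensional submanifold made of critical points is a {\em nondegenerate critical submanifold} if all Jacobi fields at its points are tangent to it.

\defn A parametrized minimal surface is {\em prime} if it cannot be written as $f_0\circ\pi$, where $f_0:\Sigma_0\to M$ is a parametrized minimal surface, orientable or not, and $\pi:\Sigma\to\Sigma_0$ is a conformal covering, possibly branched, with at least two sheets.

\defn Let $\Sigma^{(m)}$ be the space of $m$-tuples of distinct points of $\Sigma$. An immersion $f$ has {\em transversal crossings} if, for all $m\geq2$, the map $f\times\cdots\times f:\Sigma^{(m)}\to M^m$ is transversal to the diagonal $\{(y,\ldots,y):y\in M\}$.

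\defn A property holds for a {\em generic} metric if it holds on a residual subset (one containing a countable intersection of open dense sets) of each of the following spaces: the $L^2_k$ metrics for any $k>5+n/2$, the smooth metrics, and the smooth metrics in any given conformal class. This includes the meaning given to the word in \cite{M1}.

\statement{Main Theorem}{Let $M$ be a closed connected manifold of dimension $n\geq4$. For a generic metric on $M$, every prime parametrized minimal surface $f:\Sigma\to M$, of any genus, has the following properties.
\begin{enumerate}
\item It has no branch points.
\item It has transversal crossings.
\item Its $G$-orbit is a nondegenerate critical submanifold of dimension $\dim G$. This dimension is six for spheres and two for tori, and in higher genus $f$ is a Morse nondegenerate critical point.
\end{enumerate}}
For immersions, generic nondegeneracy and transversality are theorems of White \cite{W1}, \cite{W2}, \cite{W3}. The absence of branch points has a precursor in the work of B\"ohme and Tromba on the Plateau problem \cite{BT}. Moore's argument in \cite{M1} (see also his book \cite{M2}) counts tangential Jacobi fields by the Riemann--Roch theorem, describes the self-intersection set near branch points, stratifies by branch type, and builds variations of the metric from meromorphic quadratic differentials.

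The closest work to ours is a recent paper of Nguyen \cite[Proposition~6.5 and Lemma~6.14]{N}, who obtains these conclusions for smooth metrics in a fixed conformal class. As outlined in \cite[\S2.6]{N}, his proof fixes the branching orders, with sum $b$, and bounds the dimension of the space of tangential Jacobi fields by $\dim G+2b$. It then imposes $2(n-2)b$ conditions on normal jets at moving marked points, and shows that the projection to conformal factors has Fredholm index less than $\dim G$. Nondegeneracy and transversality are treated afterwards.

Our proof looks at one branch point and one derivative. Fix $p\in\Sigma$ and impose the constraint $df(p)=0$. Proposition~4.1 says that for a residual set of perturbations of the metric, along any prime minimal surface satisfying the constraint,
\begin{quote}
{\em every vector field is the sum of a field that preserves the constraint to first order and a field that is tangent to the surface.}
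\end{quote}
The constraint consists of $2n$ equations, and the one-jet of a tangential field at $p$ has six components, so $2n\leq6$. For the constraint $f(p_1)=\cdots=f(p_m)$, the same statement is precisely transversality of the crossing. Nondegeneracy comes from the first part of the same proposition. Thus we need no stratification by branch type, higher jets, count of tangential Jacobi fields, index computation, or slice for the action of $G$.

Several ingredients are borrowed. Normal variations of the metric at injective points are used to make cokernel elements tangential in \cite{M1}, and conformal variations serve this purpose in \cite{W3} and \cite{N}. The last step of Proposition~4.1 plays the role of the principal symbol argument by which Nguyen eliminates the multipliers of his jet conditions. The constraint $df(p)=0$ is familiar from the theory of pseudoholomorphic curves \cite{OZ}. From that theory we also take Floer's use of a Banach space of smooth perturbations \cite{F}, and a device of Taubes for changing the topology on the perturbations \cite{McS}. The sources of Lemmas~2.1 and~3.1 are given where they are stated. What we add is Proposition~4.1 and the deduction of the whole theorem from it.

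In \S2 we collect the classical facts that we quote, and show that a prime minimal surface is injective on a dense set. In \S3 we prove a form of the Sard--Smale theorem that has no transversality hypothesis. The linear statement is proved in \S4 and the Main Theorem in \S5, and \S6 is a remark on nonorientable surfaces. We take for granted linear elliptic theory and calculus on manifolds of maps. None of the genericity results mentioned above is used.

\section{Preliminaries}

\subsection{Branch points and injective points}

Let $f:\Sigma\to M$ be a parametrized minimal surface for a metric $g$ of class $C^5$. Then $f$ is $C^5$, and it is smooth if $g$ is smooth. We quote four classical facts.

\begin{enumerate}
\item[(A)] {\em Local form} \cite{HW}, \cite{MW}. In a conformal coordinate $z$ centered at any point, $\partial f/\partial z=cz^\nu+o(|z|^\nu)$, where $\nu\geq0$ and the real and imaginary parts of $c\in\mathbb C^n$ are linearly independent. Hence the set of branch points and all fibers of $f$ are finite.

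\item[(B)] {\em Tangent planes} \cite{KM}, \cite{MM}. If $g$ is smooth, $\partial f/\partial z$ is a holomorphic section of $f^*TM\otimes\mathbb C$, so it is $z^\nu$ times a smooth nonvanishing isotropic section. The real and imaginary parts of the latter span a smooth rank two subbundle $\mathbf T\subset f^*TM$. This bundle is defined {\em over all of} $\Sigma$, and equals $\im df$ away from the branch points.

\item[(C)] {\em Unique continuation} \cite{Ar}. If two minimal graphs over the same disk, in a chart of $M$, agree on a nonempty open set, then they coincide. (The difference $w$ satisfies $|a^{\alpha\beta}\partial_\alpha\partial_\beta w|\leq C(|w|+|Dw|)$ locally, with scalar elliptic coefficients $a^{\alpha\beta}$, which is the situation of Aronszajn's theorem.)

\item[(D)] {\em Removable singularities} \cite[Theorem~3.6]{SU}. A harmonic map of finite energy from a punctured disk to $M$ extends to a harmonic map of the disk.
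\end{enumerate}

Sections of $\mathbf T$ will be called {\em tangential}, and $X=X^\top+X^\perp$ will denote the splitting of a section of $f^*TM$ along $\mathbf T\oplus\mathbf T^\perp$.

We call $p$ an {\em injective point} of a $C^1$ map $f$ if $df(p)$ is injective and $f^{-1}(f(p))=\{p\}$. This is an open condition on the pair $(f,p)$ in the $C^1$ topology. Indeed, all maps near $f$ imbed a fixed open disk $D$ about $p$, and $f(p)$ has positive distance from $f(\Sigma-D)$.

The next lemma is well known, and the quotient construction in its proof is that of Gulliver, Osserman and Royden \cite{GOR}. We include the proof because the quotient may be nonorientable.

\statement{Lemma 2.1}{A parametrized minimal surface is prime if and only if it has an injective point. In that case its injective points are dense.}
Proof: For a cover with at least two sheets, all but finitely many points fail to be injective, so the open set of injective points is empty. It remains to show that a prime $f$ has a dense set of injective points.

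Choose a finite set $N\subset f(\Sigma)$ which has at least three elements and contains the images of the branch points. By (A), $\Sigma'=\Sigma-f^{-1}(N)$ is a connected surface with finitely many punctures. Its Poincar\'e metric is complete and has finite area, and $f:\Sigma'\to M-N$ is a proper immersion.

For $p,q\in\Sigma'$, write $p\sim q$ if there is a diffeomorphism $\psi$ between neighborhoods of these points with $\psi(p)=q$ and $f\circ\psi=f$. Such a $\psi$ preserves $f^*g$, so it is holomorphic or antiholomorphic. Let $R\subset\Sigma'\times\Sigma'$ be this equivalence relation. Near each of its points, $R$ is the graph of the corresponding $\psi$, because $f$ is locally injective. Moreover, $R$ is closed. For if $(p,q)$ is a limit of points of $R$, the sheets of $f$ at $p$ and $q$ pass through the same point with the same tangent plane. They are thus graphs over a common disk which agree on an open set, and (C) gives $p\sim q$.

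The first projection $R\to\Sigma'$ is therefore a proper local homeomorphism, hence a covering with a finite number $d$ of sheets. So each equivalence class has arbitrarily small saturated neighborhoods consisting of $d$ disjoint disks, identified with one another by the maps $\psi$. It follows that the quotient map $\pi:\Sigma'\to\Sigma_0'$ is a $d$-sheeted conformal covering of a surface, possibly nonorientable.

The two surfaces have the same universal cover, so the Poincar\'e metric descends to a complete hyperbolic metric of finite area on $\Sigma_0'$. Such a surface is compact apart from finitely many cusps, so it is conformally a closed surface $\Sigma_0$ with finitely many punctures. The proper conformal map $\pi$ extends over the punctures to a branched covering $\Sigma\to\Sigma_0$. We have $f=f_0\circ\pi$, where $f_0$ is conformal and harmonic on $\Sigma_0'$ with energy $E(f)/d$, and $f_0$ extends over $\Sigma_0$ by (D). As $f$ is prime, $d=1$.

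Now cover the complement of the diagonal in $\Sigma'\times\Sigma'$ by countably many products $D\times D'$ of disjoint closed disks, each imbedded by $f$. The closed set $D\cap f^{-1}(f(D'))$ has no interior, for otherwise $(f|_{D'})^{-1}\circ f$ would make two distinct points equivalent. Every point of $\Sigma'$ outside these countably many sets is injective, and Baire's theorem finishes the proof. \qed

\subsection{The two-variable energy}

From Teichm\"uller theory \cite{EE}, \cite{T} we need the fact that the family $\eta_\omega$ is a slice for the action of diffeomorphisms and conformal rescalings, in the following form.

\begin{enumerate}
\item[(E)] If the derivative of $\eta_\omega$ in the direction $\dot\omega$ equals $\operatorname{Lie}_V\eta_\omega+\rho\,\eta_\omega$ for a vector field $V$ and a function $\rho$, then $\dot\omega=0$. Consequently $V$ is conformal, and lies in the Lie algebra of $G$.
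\end{enumerate}

It will be convenient to allow any smooth family of metrics $\eta_t$ on $\Sigma$, with $t$ in a finite-dimensional manifold $B$, and to define $E(f,t)$ by the same formula as before. We take $\Map(\Sigma,M)=L^4_2(\Sigma,M)$, the manifold of maps with two derivatives in $L^4$. It is second countable and includes continuously in $C^1(\Sigma,M)$. By elliptic regularity, the choice of Sobolev completion does not affect the critical points or their Jacobi fields.

The dual space of $L^4(f^*TM)\oplus T_t^*B$ is $L^{4/3}(f^*TM)\oplus T_tB$, under the pairing
$$\pair{(W,\sigma)}{(Y,s)}=\int_\Sigma\langle W,Y\rangle\,dA+\sigma(s).$$
The first variation is $dE=\pair{F}{\cdot\,}$, where
$$F(f,t,g)=\bigl(-\tau(f),\ \partial_tE\bigr)\in L^4(f^*TM)\oplus T_t^*B$$
and $\tau(f)$ is the tension field,
$$\tau(f)^k=\Delta_{\eta_t}f^k+\eta_t^{\alpha\beta}\,\Gamma^k_{ij}(f)\,\partial_\alpha f^i\,\partial_\beta f^j .$$
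These formulas show that $F$ is a section of a Banach vector bundle, and that it is of class $C^{r-2}$ in $(f,t,g)$ when $g$ ranges over the $C^r$ metrics. The component $\partial_tE$ pairs the variation of $\eta_t$ with the trace-free part of $f^*g$, so it vanishes when $f$ is weakly conformal. Hence minimal surfaces are zeros of $F$ for every choice of the family $\eta_t$.

At a zero of $F$, the derivative of $F$ with respect to $(f,t)$ is an operator
$$\mathcal L:L^4_2(f^*TM)\oplus T_tB\longrightarrow L^4(f^*TM)\oplus T_t^*B$$
such that $d^2E=\pair{\mathcal L\,\cdot\,}{\cdot\,}$. Its kernel is the space of Jacobi fields. The first component of $\mathcal L(Y,s)$ has the form $JY+Ks$, where $J$ is $\nabla^*\nabla$ plus a symmetric term of order zero, and $K$ is linear. Since $J$ is elliptic and $B$ is finite-dimensional, $\mathcal L$ is Fredholm.

When $g$ is smooth, so are the coefficients of $J$, the sections $Ks$, and the Jacobi fields. Symmetry of the Hessian gives
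\begin{equation}\label{E:weak}
\pair{\mathcal L(X,0)}{(Y,s)}=\int_\Sigma\bigl(\langle JX,Y\rangle+\langle X,Ks\rangle\bigr)\,dA,
\end{equation}
first for smooth $Y$, and then by density for all $Y\in L^{4/3}$. This is all we need to know about $\mathcal L$.

Finally, let $f$ be minimal for $\eta_t$ and a smooth metric $g$, and replace $g$ by $e^{2u}g$. The map $f$ remains weakly conformal. If $e_1,e_2$ is an orthonormal frame on $\Sigma$, its tension field becomes
$$2\sum_\alpha\langle\nabla u,df(e_\alpha)\rangle\,df(e_\alpha)-|df|^2\nabla u=-|df|^2(\nabla u)^\perp,$$
where norms and gradients refer to $g$. Thus
\begin{equation}\label{E:conformal}
F(f,t,e^{2u}g)=\bigl(|df|^2(\nabla u)^\perp,\ 0\bigr).
\end{equation}

\section{The Sard--Smale theorem without transversality}

Smale's theorem \cite{S} says that a smooth Fredholm map between second countable Banach manifolds has a residual set of regular values. It implies that for a generic parameter, every solution of a Fredholm equation can follow every change of the parameter to first order. This remains true when the solutions do not form a manifold. The device of enlarging the zero set to a manifold is standard; compare \cite[Chapter~5]{H}, \cite[Appendix~C]{We} and \cite[\S7.2]{M1}.

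\statement{Lemma 3.1}{Let $\mathcal X$ be a second countable smooth Banach manifold and $\mathcal A$ a separable Banach space. Let $F$ be a smooth section of a Banach vector bundle over $\mathcal X\times\mathcal A$, whose partial derivative $D_1F$ is Fredholm at every zero. Then for all $a$ in a residual subset of $\mathcal A$,
\begin{equation}\label{E:sard}
\im D_2F(x,a)\subseteq\im D_1F(x,a)\qquad\hbox{whenever }F(x,a)=0.
\end{equation}}
Proof: At a zero of $F$, the image of the total derivative $DF$ contains that of $D_1F$, so it is closed and has finite codimension. Let $Z_c$ be the set of zeros at which this codimension is $c$. There are countably many sets $Z_c$, and each is second countable. It therefore suffices to find, for each $z_0\in Z_c$, a neighborhood $U$ and a residual set of $a$ for which (\ref{E:sard}) holds at all points $(x,a)\in Z_c\cap U$.

Trivialize the bundle near $z_0$, with fiber $\mathcal Y$, and let $\Pi$ be a bounded projection of $\mathcal Y$ onto $\im DF(z_0)$. At $z_0$ the operator $\Pi DF$ is onto $\im\Pi$ and $\Pi D_1F$ is Fredholm. Both properties persist on a neighborhood $U$, and together they give $\Pi DF$ a bounded right inverse. Hence
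$$Q=\{z\in U:\Pi F(z)=0\}$$
is a smooth submanifold. The projection $Q\to\mathcal A$ is Fredholm, since its derivative has kernel $\ker\Pi D_1F$ and image $(\Pi D_2F)^{-1}(\im\Pi D_1F)$. Its regular values are therefore residual.

Let $a$ be a regular value and let $z=(x,a)\in Z_c\cap U$. Surjectivity of $\Pi DF(z)$ says that
$$\im DF(z)+\ker\Pi=\mathcal Y .$$
The first summand has codimension $c$ and the second has dimension $c$, so the sum is direct. It follows that $T_zQ=\ker\Pi DF(z)=\ker DF(z)$. This space projects onto $\mathcal A$, which is the assertion (\ref{E:sard}). \qed

\section{Tangential fields and constraints}

Fix a smooth metric $g_0$ on $M$. Choose smooth functions $u_1,u_2,\ldots$ whose span is dense in $C^1(M)$, scaled so that $\|u_i\|_{C^i}\leq1$. For a sequence $a\in\ell^1$, set
$$u_a=\sum_ia_iu_i,\qquad g_a=e^{2u_a}g_0.$$
The linear map $a\mapsto u_a$ is bounded from $\ell^1$ to $C^r(M)$ for every $r$. Thus each $g_a$ is smooth, $g_a\to g_0$ in $C^\infty$ as $a\to0$, and $F(f,t,g_a)$ is smooth in $(f,t,a)$.

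\defn A {\em constraint} at a finite set $P\subset\Sigma$ is a smooth submanifold $\mathcal C\subseteq\Map(\Sigma,M)$ of finite codimension, such that each tangent space $T_f\mathcal C$ contains all sections that vanish near $P$.

\statement{Proposition 4.1}{Fix a family of metrics $(\eta_t)_{t\in B}$ on $\Sigma$ and a constraint $\mathcal C$. For all $a$ in a residual subset of $\ell^1$, and all $t\in B$, every prime minimal surface $f:(\Sigma,\eta_t)\to(M,g_a)$ lying in $\mathcal C$ has the following properties.
\begin{enumerate}
\item[(a)] If $(Y,s)$ is a Jacobi field at $(f,t)$, then $Y$ is tangential.
\item[(b)] $T_f\mathcal C+L^4_2(\mathbf T)=L^4_2(f^*TM)$.
\end{enumerate}}
Proof: Restrict the section $F(f,t,g_a)$ to $(\mathcal C\times B)\times\ell^1$, without changing its target. At a zero, $D_1F$ is the restriction of $\mathcal L$ to a closed subspace of finite codimension, so it is Fredholm. Let $a$ belong to the residual set given by Lemma~3.1, and let $(f,t)$ be as in the statement.

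We claim that {\em if $(Y,s)\in L^{4/3}(f^*TM)\oplus T_tB$ annihilates $\mathcal L(T_f\mathcal C\oplus T_tB)$, then $Y$ is tangential almost everywhere.}

To see this, apply (\ref{E:weak}) to sections $X$ vanishing near $P$. We find that
\begin{equation}\label{E:offP}
JY+Ks=0\qquad\hbox{on }\Sigma-P
\end{equation}
in the sense of distributions, so $Y$ is smooth on $\Sigma-P$. Next, by (\ref{E:sard}), $(Y,s)$ annihilates the image of $D_2F$. By (\ref{E:conformal}) this means that
\begin{equation}\label{E:orthogonal}
\int_\Sigma\langle\nabla u,Y^\perp\rangle\,|df|^2\,dA=0
\end{equation}
for each $u=u_i$, and hence for all $u\in C^1(M)$.

If $p$ is an injective point, then $f(p)$ has a neighborhood $U$ such that $f$ imbeds $D=f^{-1}(U)$. Every smooth normal field $W$ with compact support in $D$ equals $(\nabla u)\circ f$ for some $u$ supported in $U$: set $u(\exp_{f(x)}v)=\langle W(x),v\rangle$ for small normal vectors $v$ at $x\in D$, and cut off in $|v|$. So (\ref{E:orthogonal}) gives $Y^\perp=0$ almost everywhere on $D$. Injective points are dense by Lemma~2.1, and $Y^\perp$ is continuous on $\Sigma-P$. This proves the claim.

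A Jacobi field annihilates the whole image of $\mathcal L$, by symmetry of the Hessian. Thus (a) follows from the claim.

The sum in (b) is closed, since it contains a closed subspace of finite codimension. Let $\lambda$ be a continuous linear functional on $L^4_2(f^*TM)$ that vanishes on this sum. We must show that $\lambda=0$. By (a), the functional $(X,\dot t)\mapsto\lambda(X)$ vanishes on $\ker\mathcal L$. As $\mathcal L$ has closed range, there is a pair $(Y,s)\in L^{4/3}(f^*TM)\oplus T_tB$ with
$$\lambda(X)=\pair{\mathcal L(X,\dot t)}{(Y,s)}\qquad\hbox{for all }(X,\dot t).$$
Because $\lambda$ vanishes on $T_f\mathcal C$, the claim shows that $Y$ is an $L^{4/3}$ section of $\mathbf T$. Because $\lambda$ also vanishes on tangential fields, (\ref{E:weak}) now gives
$$\int_\Sigma\bigl(\langle(JX)^\top,Y\rangle+\langle X,Ks\rangle\bigr)\,dA=0\qquad\hbox{for every smooth section $X$ of }\mathbf T.$$
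By (B), $X\mapsto(JX)^\top$ is a differential operator on $\mathbf T$ with smooth coefficients on all of $\Sigma$, branch points included. It has the same scalar principal symbol as $J$, so it is elliptic. The last identity says that $Y$ is a distributional solution of the adjoint equation with a smooth right-hand side. Hence $Y$ is smooth on all of $\Sigma$, {\em including the points of} $P$. Equation (\ref{E:offP}) then holds everywhere by continuity, and
$$\lambda(X)=\int_\Sigma\langle X,JY+Ks\rangle\,dA=0$$
for every $X$. \qed

\section{Proof of the Main Theorem}

Call a $C^5$ metric {\em good} if each of its prime minimal surfaces $(f,\omega)$, of every genus, is an immersion with transversal crossings whose space of Jacobi fields has dimension at most $\dim G$.

A good metric satisfies the conclusions of the Main Theorem. Only the statement about orbits needs comment. The map $\varphi\mapsto f\circ\varphi$ is an immersion of $G$, and it is injective by Lemma~2.1. It is also proper. This is clear when $G$ is compact. A divergent sequence $\varphi_i$ in $PSL(2,\mathbb C)$ has a subsequence tending to a constant away from one point, so the maps $f\circ\varphi_i$, which all have image $f(\Sigma)$, cannot converge uniformly. Thus the orbit is a submanifold of dimension $\dim G$ made of critical points. Its tangent vectors are Jacobi fields, and the dimension bound leaves room for no others.

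We show first that $g_a$ is good for a residual set of $a\in\ell^1$, and then that goodness is generic.

\subsection{Branch points and self-intersections}

Evaluation of one-jets at finitely many {\em fixed} points is a smooth submersion on $\Map(\Sigma,M)$. So for $p\in\Sigma$, and for $\mathbf p=(p_1,\ldots,p_m)\in\Sigma^{(m)}$ with $m\geq2$, we have constraints
\begin{align*}
\mathcal C_p&=\{f:df(p)=0\}, & T_f\mathcal C_p&=\{X:\nabla X(p)=0\},\\
\mathcal C_{\mathbf p}&=\{f:f(p_1)=\cdots=f(p_m)\}, & T_f\mathcal C_{\mathbf p}&=\{X:X(p_1)=\cdots=X(p_m)\}.
\end{align*}

To reach all positions of the points, we move the metric on $\Sigma$. For each $\mathbf p\in\Sigma^{(m)}$, $m\geq1$, choose a smooth family of diffeomorphisms $\varphi_b$ of $\Sigma$, with $b\in\mathbb R^{2m}$ and $\varphi_0$ the identity, such that the tuples $\varphi_b(\mathbf p)$ fill a neighborhood of $\mathbf p$. Countably many of these neighborhoods cover $\Sigma^{(m)}$. For each of them, apply Proposition~4.1 to the corresponding constraint above and to the family
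$$\eta_{(\omega,b)}=\varphi_b^*\eta_\omega,\qquad(\omega,b)\in B=\mathcal T\times\mathbb R^{2m}.$$
Apply it once more with $\mathcal C=\Map(\Sigma,M)$ and $B=\mathcal T$. Doing this for every genus and every $m$ gives countably many residual subsets of $\ell^1$. Let $a$ lie in all of them, and let $(f,\omega)$ be a prime minimal surface for $g_a$.

Suppose that $f$ has a branch point. We can write it as $\varphi_b(p)$ for one of the chosen families. Then $h=f\circ\varphi_b$ is a prime minimal surface for $\eta_{(\omega,b)}$, and it lies in $\mathcal C_p$. The linear map
$$L^4_2(h^*TM)\longrightarrow T_p^*\Sigma\otimes T_{h(p)}M,\qquad X\longmapsto\nabla X(p),$$
is surjective and has kernel $T_h\mathcal C_p$. By Proposition~4.1(b), it remains surjective when restricted to tangential fields. Near $p$, a tangential field is $\xi^1e_1+\xi^2e_2$, where $e_1,e_2$ is a smooth frame of $\mathbf T$. Its covariant derivative at $p$ is a linear function of the six numbers $\xi^i(p)$, $\partial_\alpha\xi^i(p)$. Therefore
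$$2n\leq6,$$
contrary to the hypothesis $n\geq4$. So $f$ is an immersion.

Suppose next that $f$ takes the same value $y$ at $m\geq2$ distinct points. In the same way we obtain $h=f\circ\varphi_b\in\mathcal C_{\mathbf p}$. Evaluating Proposition~4.1(b) at $p_1,\ldots,p_m$ gives
$$\{(v,\ldots,v):v\in T_yM\}+\bigl(\im dh(p_1)\times\cdots\times\im dh(p_m)\bigr)=(T_yM)^m .$$
This says that the crossing is transversal.

\subsection{Nondegeneracy}

Keep $a$ and $(f,\omega)$ as above, and let $(Y,\dot\omega)$ be a Jacobi field. By Proposition~4.1(a), $Y$ is tangential. Since $f$ is an immersion, $Y=df(V)$ for a smooth vector field $V$ on $\Sigma$. Let $\psi_\epsilon$ be the flow of $V$, and let $\omega_\epsilon$ be a path through $\omega$ with velocity $\dot\omega$.

The energy $E(f\circ\psi_\epsilon,\omega_\epsilon)$ equals the energy of $f$ for the metric $\gamma_\epsilon=\psi_{-\epsilon}^*\eta_{\omega_\epsilon}$. Write $\gamma_\epsilon$ as a conformal multiple of $(f^*g_a)(e^{S_\epsilon}\cdot\,,\cdot\,)$, where $S_\epsilon$ is symmetric and trace-free. Then $S_0=0$, because $f$ is conformal. Using the area element $dA_f$ of $f^*g_a$, we have
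$$E(f\circ\psi_\epsilon,\omega_\epsilon)=\frac12\int_\Sigma\operatorname{tr}e^{-S_\epsilon}\,dA_f.$$
Differentiating twice at $\epsilon=0$ gives
$$0=d^2E\bigl((Y,\dot\omega),(Y,\dot\omega)\bigr)=\frac12\int_\Sigma\operatorname{tr}(\dot S_0^2)\,dA_f .$$
Thus $\dot S_0=0$, which means that $\dot\gamma_0=\dot\eta-\operatorname{Lie}_V\eta_\omega$ is a multiple of $\eta_\omega$. By (E), $\dot\omega=0$ and $V$ lies in the Lie algebra of $G$. This completes the proof that $g_a$ is good.

\subsection{Generic metrics}

A residual subset of $\ell^1$ contains points arbitrarily close to $0$. Hence every smooth metric $g_0$ is a $C^\infty$ limit of good metrics conformal to it, and the good metrics are dense in each of the spaces listed in the definition of ``generic.'' Each of those spaces includes continuously in the space $\Met(M)$ of $C^5$ metrics. The Main Theorem therefore follows from the next lemma.

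\statement{Lemma 5.1}{The metrics that are not good form a countable union of closed subsets of $\Met(M)$.}
Proof: Fix the genus and an integer $m\geq1$. Let $\mathcal K$ be the set of $C^2$ maps $\Sigma\to M$ with Lipschitz second derivatives, given the $C^2$ topology. It contains every minimal surface for every $C^5$ metric. By the Arzel\`a--Ascoli theorem it is a countable union of compact sets, and hence so is $\mathcal K\times\mathcal T\times\Sigma^{(m)}$.

In the metrizable space $\mathcal K\times\mathcal T\times\Sigma^{(m)}\times\Met(M)$, consider the points $(f,\omega,\mathbf p,g)$ such that $f$ is harmonic and weakly conformal, and at least one of the following holds:
\begin{enumerate}
\item $df(p_1)=0$;
\item $f\times\cdots\times f$ meets the diagonal nontransversally at $\mathbf p$;
\item $\dim\ker\mathcal L>\dim G$.
\end{enumerate}
These points form a closed set. For the third condition this uses the continuity of $\mathcal L$ in $(f,\omega,g)$, and the upper semicontinuity of the dimension of the kernel of a Fredholm operator.

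By Lemma~2.1, the further requirement that $f$ be prime is the open condition that it have an injective point. Imposing it leaves a countable union of closed sets. Projection along a compact factor is a closed map, so the image of this union in $\Met(M)$ is again a countable union of closed sets. The union of these images, over all genera and all $m$, is exactly the set of metrics that are not good. \qed

\vskip .1in\noindent
{\bf Remark.} The hypothesis $n\geq4$ was used only to contradict $2n\leq6$. The later formulation of the theorem in \cite{M3} includes $n=3$; our argument does not exclude branch points in that dimension.

\section{Nonorientable surfaces}

The orientation of $\Sigma$ served only to name $\mathcal T$ and $G$. Facts (A)--(D) are local, and the bundle $\mathbf T$ does not depend on the local choice of complex coordinate. Fact (E) holds for the Teichm\"uller space of a closed nonorientable surface as well \cite{EE}. The proof therefore applies as written to prime nonorientable minimal surfaces, with $G=SO(3)$ for the projective plane, $G=S^1$ for the Klein bottle, and $G$ trivial otherwise.

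\end{document}
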